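\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\sf\bfseries The Length and Algebraic Degree of Convex Roofs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osborne showed that an optimal decomposition for the convex roof of a polynomial entanglement measure solves a system of equations describing a multiply tangent hyperplane. We determine how many points of tangency this system needs, and the order of the exponent in the degree of its solution. For every $r\ge7$ there are states of rank $r$ that need $r^2$ terms, so Uhlmann's bound is sharp. This also holds for the entanglement of formation. The largest algebraic degree of the roof at a rational state of rank $r$ is $2^{\Theta(r^3)}$, and the value cannot in general be expressed through radicals and roots of polynomials of degree less than $2^{r-1}$. The same methods solve a problem of Chen and \DJ okovi\'c on faces of the separable states. They show that separable $d\times d$ states can require $(1-o(1))d^4$ product states, and that the boundary of the separable set has degree $2^{\Theta(d^5)}$.
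\end{abstract}

\section{Introduction}

A mixed quantum state can be prepared from pure states in many ways. If entanglement is regarded as a cost, then the cheapest preparation defines a measure of mixed-state entanglement, called a \emph{convex roof}. In a few cases this minimisation can be carried out exactly. Wootters' formula for two qubits \cite{Woo98} and Osborne's formula for the tangle of a rank-$2$ state \cite{Osb05} both reduce it to the eigenvalues of a small matrix.

So what replaces these formulas in general? Osborne \cite{Osb04} gave an implicit answer for the \emph{polynomial entanglement measures}
\begin{equation}\label{eq:Fa}
F_a(\psi)=2\bigl(1-\tr[(\tr_B|\psi\rangle\langle\psi|)^a]\bigr),\qquad a=2,3,\dots,
\end{equation}
of which $F_2$ is the tangle. He showed that the $m$ states in an optimal decomposition are points where a single hyperplane is tangent to the graph of $F_a$, so that they satisfy a system of polynomial equations. Two quantities govern the size of this representation: the number $m$ of points, and the degree of the equation which remains when the points are eliminated.

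For the first quantity, Uhlmann \cite{Uhl98} proved that $r^2$ terms suffice for a state of rank $r$ (see also \cite{Hor97}). DiVincenzo, Terhal and Thapliyal \cite{DTT00} showed that $r$ terms may not suffice. A qubit channel found numerically by Hayashi et al.\ \cite{HIM05} corresponds to a rank-$2$ state needing four terms for the entanglement of formation. The best general lower bound we know of is a dimension count of Chen and \DJ okovi\'c \cite{CD13,CD16}. For separable $d\times d$ states it gives about $d^3/4$ terms, against an upper bound of $d^4$. Ha and Kye \cite{HK14} improved on it for $d=3$.

For the second quantity, multiply tangent hyperplanes underlie the description of the algebraic boundary of a convex hull by Ranestad and Sturmfels \cite{RS11}, which was extended by Sinn \cite{Sin15} and Abuaf \cite{Abu17}. Degrees have been worked out in this way for curves and surfaces in low dimensions. For quantum states there are semidefinite approximations to roofs \cite{TMG15}, hardness results \cite{Hua14}, and a proof that the separable set has no exact semidefinite description beyond $3\times2$ \cite{Faw21}. We know of no earlier determination of how the degree grows.

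In this paper we give matching upper and lower bounds for both quantities. We prove that $m=r^2$ is necessary for every $r\ge7$. We also prove that the largest degree $\Delta_a(r)$ of the roof of $F_a$ at a rational state of rank $r\ge7$ satisfies
\[
2^{(1-o(1))r^3}\le \Delta_a(r)\le(2a+1)^{(2+o(1))r^3}.
\]
In \S\ref{sec:prelims} we derive the upper bound from the tangency equations. In \S\ref{sec:geometry} we study the convex hull of the pure states on a complex variety, and show that it has large polyhedral faces whose vertices are permuted arbitrarily by monodromy. In \S\ref{sec:ent} we apply this to entanglement measures and to separable states.

\section{Preliminaries}\label{sec:prelims}

In this section we fix notation and reduce the tangency equations to one equation of bounded degree. The result, Corollary~\ref{cor:upper}, holds at every state.

\subsection{Roofs}

Let $\HH=\C^D$. For a subspace $L\subset\HH$ we write $\Herm(L)$ for the hermitian operators with range in $L$. We call a matrix \emph{rational} if its entries lie in $\Q(i)$. The coordinates on $\Herm(\HH)$ are the real and imaginary parts of the entries. For a function $f$ on pure states we abbreviate $f(|\psi\rangle\langle\psi|)$ to $f(\psi)$. When $f$ is continuous, its convex roof is
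\[
(\conv f)(\rho)=\min\Bigl\{\sum_jp_jf(\psi_j)\ \Big|\ \rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|,\ p_j>0,\ \|\psi_j\|=1\Bigr\}.
\]
Every $\psi_j$ in such a decomposition lies in the range of $\rho$. If $\rho$ has rank $r$, the minimum is attained with at most $r^2$ terms \cite{Uhl98}. The roof is convex, and it is lower semicontinuous by compactness.

\subsection{Eliminating the Points of Tangency}

In \cite{Osb04} tangency is expressed by the vanishing of minors. We instead keep the hyperplane as an unknown. This keeps the degrees of the equations low, so that a standard B\'ezout estimate is effective.

Define the degree of an affine algebraic set to be the sum of the degrees of its components. We use three facts \cite{Hei83}. The degree is at most the product of the degrees of the defining equations. It does not increase on passing to the closure of a linear projection. Finally, a proper algebraic subset of degree $B$ lies in a hypersurface of degree at most $B$.

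\begin{proposition}\label{prop:upper}
Let $\phi_1,\dots,\phi_b:\R^v\to\R^n$ be polynomial maps of degree at most $e$ with coefficients in a field $\Bbbk\subset\R$, and let $K$ be the convex cone generated by their images. There is a nonzero polynomial over $\Bbbk$, of degree at most $n\bigl[b(e+1)^{v+2}\bigr]^n$, which vanishes at every nonzero point of $K\cap\partial K$.
\end{proposition}

\begin{proof}
Let $y$ be such a point. By Carath\'eodory's theorem, repeating terms if necessary, $y=\sum_{j=1}^n\lambda_j\phi_{b_j}(z_j)$ with all $\lambda_j>0$. Choose $W\neq0$ which is nonnegative on $K$ and has $W\cdot y=0$. Then $z_j$ is a zero of the nonnegative polynomial $W\cdot\phi_{b_j}$. After rescaling $W$ we therefore have, for some index $l$ and all $j$,
\begin{equation}\label{eq:system}
y=\sum_{j=1}^n\lambda_j\phi_{b_j}(z_j),\quad W\cdot\phi_{b_j}(z_j)=0,\quad \nabla(W\cdot\phi_{b_j})(z_j)=0,\quad W_l=1 .
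\end{equation}
Apart from the last, these are $n(v+2)$ equations of degree at most $e+1$ in $(y,\lambda,z,W)$.

At any complex solution, $W$ annihilates the image of the derivative of the map $(\lambda,z)\mapsto\sum_j\lambda_j\phi_{b_j}(z_j)$. Thus $y$ is a critical value of this map. By the algebraic form of Sard's theorem, the closure of the projection of the solution set to $y$ is a proper subset of $\C^n$. Its degree is at most $(e+1)^{n(v+2)}$. The union over the $nb^n$ choices of $l,b_1,\dots,b_n$ therefore lies in a hypersurface of the stated degree. This union is defined over $\Bbbk$, so the polynomials of bounded degree which vanish on it have a basis over $\Bbbk$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $f$ be a polynomial of degree at most $a$ on $\Herm(\HH)$, where $a\ge1$, and let $\rho$ be a state of rank $r$. Suppose the coefficients of $f$ and the coordinates of $\rho$ lie in $\Bbbk\subset\R$. Then $(\conv f)(\rho)$ is a root of a nonzero polynomial over $\Bbbk$ of degree at most
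\[
B(r,a)=(r^2+1)\bigl[r(2a+1)^{2r}\bigr]^{r^2+1}.
\]
\end{corollary}

\begin{proof}
Use the trace to make $f$ homogeneous of degree $a$. Write $\rho=TAT^\dag$, where $T$ consists of $r$ independent columns of $\rho$. Both $T$ and $A$ have entries in $\Bbbk(i)$. Apply Proposition~\ref{prop:upper} to
\[
\psi\mapsto\bigl(\|T\psi\|^{2a-2}|\psi\rangle\langle\psi|,\ f(T|\psi\rangle\langle\psi|T^\dag)\bigr)
\]
on the $r$ charts $\psi_l=1$ of $\C^r$. Here $n=r^2+1$, $b=r$, $v=2r-2$ and $e=2a$.

For $X\ge0$ put $R(X)=\min\{t\mid(X,t)\in K\}$, so that $R(A)=(\conv f)(\rho)$. We obtain $P\ne0$, of degree at most $B(r,a)$, with $P(X,R(X))=0$ for all nonzero $X\ge0$. Choose a rational $E>0$ for which $P(A+E,t)$ is not the zero polynomial in $t$, and write
\[
P(A+\eta E,t)=\eta^\nu\bigl(P_\nu(t)+O(\eta)\bigr),\qquad P_\nu\neq0 .
\]
The function $R$ is lower semicontinuous and $R(A+\eta E)\le R(A)+\eta R(E)$. Hence $R(A+\eta E)\to R(A)$ as $\eta\downarrow0$, and so $P_\nu(R(A))=0$.
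\end{proof}

\begin{remark}
The bound does not depend on $D$, and it holds even when the tangency equations have infinitely many solutions. Replacing $f$ by $-f$ gives the same bound for concave roofs.
\end{remark}

\section{The Geometry of Pure States on a Complex Variety}\label{sec:geometry}

In this section we construct the faces on which our main lower bounds rest. Faces spanned by finitely many points have been used before to bound lengths of decompositions, by Ha and Kye \cite{HK14} for separable states and by di~Dio and Kummer \cite{dDK21} for real moment problems. Our additional observation is that monodromy permutes the kets and the bras of such a face independently.

Throughout, $Y\subsetneq\mathbb{P}(\HH)$ is an irreducible complex projective variety of dimension $s\ge1$ and degree $\delta$ which lies in no hyperplane. We set
\[
r=D-s .
\]
Let $K(Y)$ be the convex cone generated by the operators $|x\rangle\langle x|$ with $x\in Y$. It is closed. The \emph{length} of an element of $K(Y)$ is the least number of generators needed to express it. For a subspace $L$, the face
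\[
C_L=K(Y)\cap\Herm(L)
\]
is generated by the points of $Y$ that lie in $L$.

\subsection{Monodromy and Polarisation}

We need the \emph{uniform position theorem} \cite[Ch.~III, \S1]{ACGH85}, which extends from curves to all $Y$ by Bertini's theorem. It says that every $L$ in a nonempty Zariski open set of $r$-dimensional subspaces meets $Y$ transversally in $\delta$ points, that any $r$ of these points are linearly independent, and that the monodromy group of the points is the symmetric group $S_\delta$. The last statement means that the set $\Omega$ of labelled sections
\[
\omega=(L;x_1,\dots,x_\delta)
\]
is a \emph{connected} complex manifold.

Call a closed subset of $\Omega\times\Omega$ \emph{analytic} if it is locally cut out by functions which are holomorphic in the first variable and antiholomorphic in the second. The power series of such a function at a diagonal point is determined by its values on the diagonal. The identity theorem therefore gives the \emph{polarisation principle}: an analytic set which contains a nonempty open piece of the diagonal is all of $\Omega\times\Omega$.

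The principle holds for any connected complex manifold. Applied to the smooth locus of $Y$, it shows that if $\langle x|W|x\rangle=0$ on $Y$ then $\langle y|W|x\rangle=0$ for all $x,y\in Y$, and so $W=0$. Thus $K(Y)$ has nonempty interior.

Given $\omega=(L;x_1,\dots,x_\delta)$ and $\omega'=(L';y_1,\dots,y_\delta)$, we define, up to scale,
\[
X_{jl}=|x_j\rangle\langle y_l| .
\]
These operators span the $r^2$-dimensional space $\Hom(L',L)$. A \emph{matching} is a family of the $X_{jl}$ in which no first index and no second index is repeated. Relabelling by $S_\delta\times S_\delta$ acts transitively on the matchings of a given size.

\subsection{Polyhedral Faces}

The following lemma supplies one independent matching. Its proof uses Gamas's theorem \cite{Gam88}: a tensor $v_1\otimes\dots\otimes v_m$ has a nonzero component of type $\lambda$ under $S_m$ if and only if the $v_j$ can be divided into linearly independent sets whose sizes are the column lengths of the partition $\lambda$.

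\begin{lemma}\label{lem:perm}
Let $m\le r^2$, and let $v_1,\dots,v_m\in U$ and $w_1,\dots,w_m\in U'$ be vectors in two complex vector spaces. Suppose that, in each list, any $r$ or fewer vectors are independent. Then for some $\pi\in S_m$ the $m$ tensors $v_j\otimes w_{\pi(j)}$ are independent.
\end{lemma}

\begin{proof}
Choose a partition $\lambda$ of $m$ which fits in an $r\times r$ square, and let $\lambda'$ be its transpose. Write $[\lambda]$ and $[\lambda']$ for the corresponding irreducible representations of $S_m$. Put $v=v_1\otimes\dots\otimes v_m$ and $w=w_1\otimes\dots\otimes w_m$. By Gamas's theorem there are equivariant linear maps $\mu:U^{\otimes m}\to[\lambda]$ and $\mu':U'^{\otimes m}\to[\lambda']$ with $\mu(v)\ne0$ and $\mu'(w)\neq0$.

Since $[\lambda']\cong[\lambda]^*\otimes\mathrm{sgn}$, there is a nondegenerate bilinear pairing of $[\lambda]$ with $[\lambda']$ which transforms by the sign character. Composing it with $\mu\otimes\mu'$ gives an alternating $m$-linear form on $U\otimes U'$. The translates of $\mu'(w)$ under $S_m$ span $[\lambda']$, so one of them has nonzero pairing with $\mu(v)$. Hence the alternating form is nonzero on $(v_j\otimes w_{\pi(j)})_{j=1}^m$ for some $\pi$, and these tensors are independent.
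\end{proof}

For a labelled section we write $\rho_j=|x_j\rangle\langle x_j|/\langle x_j|x_j\rangle$.

\begin{proposition}\label{prop:face}
Let $m=\min(\delta,r^2)$. For all $L$ in a dense open set of $r$-dimensional subspaces, any $m$ of the states $\rho_1,\dots,\rho_\delta$ are linearly independent. For such $L$ the cone $C_L$ has dimension $m$, and almost every element of it has rank $r$ and length $m$.
\end{proposition}

\begin{proof}
At any point of $\Omega\times\Omega$, Lemma~\ref{lem:perm} gives an independent matching of size $m$. By relabelling, each matching of size $m$ is independent at some point. So the set where at least one such matching is dependent is a proper analytic subset. By polarisation it meets the diagonal in a closed nowhere dense set. On the diagonal $X_{jj}$ is a multiple of $\rho_j$, which proves the first claim.

The cone $C_L$ has $\delta$ generators and lies in a space of dimension $r^2$, so its dimension is $m$. Its relative interior points have range $L$. Its elements have length at most $m$ by Carath\'eodory's theorem, and those of smaller length lie in finitely many subspaces of dimension $m-1$.
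\end{proof}

We call the subspaces in Proposition~\ref{prop:face} \emph{good}.

\subsection{The Degree of the Boundary}

We now show that an equation for the boundary of $K(Y)$ must account for every image of a facet of $C_L$ under monodromy. We allow extra coordinates so that the result also covers the epigraph of a roof.

\begin{proposition}\label{prop:boundary}
Suppose that $\delta\ge r^2+r$, and put $m=r^2-1$. Let $K\subset\Herm(\HH)\oplus\R^n$, $n\ge0$, be a closed convex cone with nonempty interior such that $K\cap\Herm(\HH)=K(Y)$. Then every nonzero polynomial $P$ which vanishes on $\partial K$ satisfies
\begin{equation}\label{eq:lower}
\deg P\ge\binom{\delta}{m}^2m!\,.
\end{equation}
\end{proposition}

\begin{proof}
Choose $E\in K$ with $P(E)\neq0$, and expand $P(A+\eta E)=\sum_\nu\eta^\nu P_\nu(A)$ for $A\in\Herm(\HH)$. Some $P_\nu(0)$ is nonzero. Let $\nu$ be least such that $P_\nu$ is not identically zero on the hermitian matrices of rank at most $r$. We extend $P_\nu$ to a complex polynomial on all matrices.

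First we show that, for good $L$, the polynomial $P_\nu$ vanishes on the boundary of $C_L$ in $\Herm(L)$. Let $A$ be a boundary point and let $A'\in\Herm(L)\setminus C_L$. For small $\eta>0$ we have $A+\eta E\in K$ and $A'+\eta E\notin K$. So $P(A_\eta+\eta E)=0$ for some $A_\eta$ on the segment from $A$ to $A'$. Dividing by $\eta^\nu$ and passing to a convergent subsequence gives a zero of $P_\nu$ on that segment. Letting $A'\to A$ gives $P_\nu(A)=0$.

Next we move one facet around. The cone $C_L$ is pointed, has dimension $r^2$, and any $r^2$ of its generators are independent. It therefore has a facet containing exactly $m$ generators, which we label $\rho_1,\dots,\rho_m$. The other generators lie strictly on one side of this facet, so it persists for all nearby $\omega$. Thus $P_\nu$ vanishes on the complex span of $X_{11},\dots,X_{mm}$ along an open piece of the diagonal. This is an analytic condition, so by polarisation it holds on all of $\Omega\times\Omega$. By relabelling, $P_\nu$ vanishes on the span of every matching of size $m$.

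Finally we count these spans. Choose $(\omega,\omega')$ so that $P_\nu$ is not identically zero on $\Hom(L',L)$, and so that every subfamily of the $X_{jl}$ has the largest rank it attains on $\Omega\times\Omega$. The first condition holds on a nonempty open set and the second on a dense one. These largest ranks are invariant under $S_\delta\times S_\delta$.

The span $T$ of $X_{11},\dots,X_{mm}$ is then a hyperplane in $\Hom(L',L)$, and the set $\{(j,l)\mid X_{jl}\in T\}$ is invariant under the stabiliser of this matching. The stabiliser has four orbits outside the matching:
\[
\{j,l>m\},\qquad\{j\le m<l\},\qquad\{l\le m<j\},\qquad\{j,l\le m,\ j\ne l\}.
\]
We have $\delta-m\ge r$ and $m-1\ge r$. So in each orbit at least $r$ values of $j$ are each paired with at least $r$ values of $l$, and the corresponding $X_{jl}$ span $\Hom(L',L)$. It follows that $T$ contains no $X_{jl}$ outside its own matching. By symmetry, distinct matchings of size $m$ span distinct hyperplanes. There are $\binom\delta m^2m!$ of them, and each gives a linear factor of the restriction of $P_\nu$ to $\Hom(L',L)$. Since $\deg P\ge\deg P_\nu$, the bound follows.
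\end{proof}

\section{Entanglement Measures}\label{sec:ent}

In this section we apply \S\ref{sec:geometry} to two varieties. The first is a curve of degree $2^{r-1}$, which we realise as the set of least entangled states in a subspace. The second is the variety of product states.

\subsection{Subspaces with Prescribed Entanglement}

The next lemma combines the correspondence between channels and subspaces (see \cite{MSW04}) with the use of anticommuting matrices familiar from Tsirelson's work \cite{Tsi87}.

\begin{lemma}\label{lem:embed}
Let $N=4D^2$ and $M=2^{N/2}$. Let $q$ be a quadratic form on $\Herm(\HH)$ with coefficients in $\Q$, such that $0\le q(X)\le N^{-2}\tr X^2$. Then for some $M'$ there is a rational isometry $V:\HH\to\C^M\otimes\C^{M'}$ such that, for every unit vector $\psi$, the reduced state of $V\psi$ on $\C^M$ has eigenvalues $(1\pm\sqrt{q(\psi)})/M$, each repeated $M/2$ times.
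\end{lemma}

\begin{proof}
Diagonalise $q$ over $\Q$ and write each coefficient as a sum of four squares. This gives $q(X)=\sum_{\alpha=1}^N(\tr B_\alpha X)^2$ with $B_\alpha$ rational and hermitian. Putting $X=B_\alpha$ shows that $\|B_\alpha\|\le1/N$. Let $\gamma_1,\dots,\gamma_N$ be pairwise anticommuting tensor products of Pauli matrices on $\C^M$, and define
\[
\Phi(X)=\frac1M\Bigl(\tr(X)I+\sum_\alpha\tr(B_\alpha X)\gamma_\alpha\Bigr).
\]
This map preserves the trace, and its Choi matrix $(I+\sum_\alpha B_\alpha^T\otimes\gamma_\alpha)/M$ is positive semidefinite and rational. By diagonalisation of hermitian forms and the four-square theorem, the Choi matrix is a sum of $M'\le4DM$ terms $|v\rangle\langle v|$ with $v$ rational. So $\Phi$ has rational Kraus operators $K_j$, and we take $V=\sum_jK_j\otimes|j\rangle$. The reduced state of $V\psi$ is $\Phi(|\psi\rangle\langle\psi|)$. Its spectrum is as stated, because $\sum_\alpha\langle\psi|B_\alpha|\psi\rangle\gamma_\alpha$ is traceless and has square $q(\psi)I$.
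\end{proof}

On this subspace the measure (\ref{eq:Fa}) is $F_a(V\psi)=\theta(q(\psi))$, where
\[
\theta(\xi)=2-M^{1-a}\bigl[(1+\sqrt\xi)^a+(1-\sqrt\xi)^a\bigr].
\]
We shall use only that $\theta$ is a polynomial over $\Q$ with $\theta'<0$ on $[0,1]$. The entropy of entanglement of $V\psi$ is also a strictly decreasing function of $q(\psi)$.

\begin{remark}\label{rem:small}
For the tangle much smaller local dimensions suffice. Take $M=2N$ and $\gamma_\alpha=|2\alpha-1\rangle\langle2\alpha-1|-|2\alpha\rangle\langle2\alpha|$. The same construction gives $F_2(V\psi)=\theta(q(\psi))$ with $\theta(\xi)=2-2(M+2\xi)/M^2$. Now $M=8D^2$ and $M'\le32D^3$.
\end{remark}

\subsection{The Length and Degree of a Roof}

Fix $r\ge7$ and put $D=r+1$. By Bertini's theorem there are symmetric matrices $Q_1,\dots,Q_{r-1}$ over $\Q$ such that the quadrics $\psi^TQ_l\psi=0$ meet in a smooth irreducible complete intersection curve $Y\subset\mathbb{P}^r$. This curve lies in no hyperplane, and its degree is
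\[
\delta=2^{r-1}>r^2 .
\]
The quadratic form $\sum_l\tr(Q_lXQ_lX^T)$ takes the value $\sum_l|\psi^TQ_l\psi|^2$ at a pure state. Put $c=1/(2N^2)$, and let $g$ be a positive rational multiple of this form with $|g(X)|\le\frac c2\tr X^2$. On pure states $g$ is nonnegative and vanishes exactly on $Y$.

\begin{theorem}\label{thm:length}
For every $r\ge7$ there is a bipartite state of rank $r$ such that every optimal decomposition, for any $F_a$ or for the entanglement of formation, has at least $r^2$ terms.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:embed} to $q(X)=c\tr X^2-g(X)$. For each of the measures in question, the entanglement of $V\psi$ is least exactly when $\psi\in Y$. By Proposition~\ref{prop:face} there is a state $A\in K(Y)$ of rank $r$ and length $r^2$. The decompositions of $VAV^\dag$ are the images of the decompositions of $A$. Since $A\in K(Y)$, the optimal ones are exactly those which use only points of $Y$.
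\end{proof}

\begin{remark}
The equations of \cite{Osb04} must therefore be allowed $m=r^2$ points of tangency. In particular $m$ is not bounded by the dimension $2r-2$ of the variety of pure states on the support.
\end{remark}

We now come to our main result. Galois groups have been used in a similar way to exclude closed formulas in geometric optimisation \cite{Baj88}.

\begin{theorem}\label{thm:degree}
Let $a\ge2$ and $r\ge7$. Let $\Delta_a(r)$ be the largest degree over $\Q$ of $(\conv F_a)(\rho)$, as $\rho$ ranges over the rational bipartite states of rank $r$. Then
\[
\binom{2^{r-1}}{r^2}\le\Delta_a(r)\le B(r,a),
\]
so that $\Delta_a(r)=2^{\Theta(r^3)}$ for fixed $a$. Moreover, there is a rational state of rank $r$ for which $(\conv F_a)(\rho)$ cannot be obtained from $\Q$ by finitely many arithmetic operations, radicals, and extractions of roots of polynomials of degree less than $2^{r-1}$.
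\end{theorem}

The idea is to perturb $g$ so that the roof degenerates to a linear program over the points of $Y\cap L$. The Galois conjugates of the value of this program can be written down.

We use Hilbert's irreducibility theorem in the following form \cite[Ch.~9]{Lan83}. For a finite Galois extension of $\Q(t_1,\dots,t_n)$, the rational points at which specialisation preserves the Galois group are dense in $\R^n$.

\begin{lemma}\label{lem:lp}
There are a good hyperplane $L\subset\HH$, a rational state $A$ in the interior of $C_L$, and a quadratic form $h$ over $\Q$ with the following properties. The form $h$ is nonnegative on pure states, and $|h(X)|\le\frac c2\tr X^2$. The number
\begin{equation}\label{eq:lp}
u_0=\min\Bigl\{\sum_{j=1}^\delta p_jh(\rho_j)\ \Big|\ p_j\ge0,\ \sum_{j=1}^\delta p_j\rho_j=A\Bigr\}
\end{equation}
is algebraic of degree at least $\binom\delta{r^2}$, and the Galois group of its minimal polynomial has a subgroup isomorphic to $S_\delta$.
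\end{lemma}

\begin{proof}
We first choose $L$. Let $L$ and $\bar L$ be the hyperplanes $z_0=\sum_{l=1}^r(\alpha_l\pm i\beta_l)z_l$. When $\alpha$ and $\beta$ are indeterminates, the coefficients of the two hyperplanes are algebraically independent. By uniform position, the points of $Y\cap L$ and $Y\cap\bar L$ then have Galois group $S_\delta\times S_\delta$ over $\Q(i)(\alpha,\beta)$. Apply Hilbert's theorem to the extension of $\Q(\alpha,\beta)$ generated by these points and $i$. We obtain $\alpha,\beta\in\Q^r$ for which $L$ is good and the group over $\Q(i)$ is still $S_\delta\times S_\delta$.

Since $Y$ is real, the points of $Y\cap\bar L$ are the conjugates $\bar x_j$, and $\rho_j=x_j\bar x_j^T/(\bar x_j^Tx_j)$. So the automorphism $\sigma_\pi$ corresponding to $(\pi,\pi)$, applied to matrix entries, sends $\rho_j$ to $\rho_{\pi(j)}$.

We next choose $h$ and $A$. For a set $I$ of $r^2$ indices, the $\rho_j$ with $j\in I$ form a basis of $\Herm(L)$. Let $W_I$ be the linear functional on $\Herm(L)$ which agrees with $h$ on this basis. For $l\notin I$, the equation $W_I(\rho_l)=h(\rho_l)$ is a linear condition on $h$. To see that it is nontrivial, split $I$ into two nonempty parts. For each part there is a linear functional which vanishes on its states but not on $\rho_l$, and the product of the two functionals violates the condition.

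Choose $h$ over $\Q$ violating all these conditions. Then the $W_I$ are pairwise distinct. This remains true if we add a multiple of $(\tr X)^2$ to $h$ or rescale it, so we may also arrange the stated inequalities. Rational matrices are dense in $\Herm(L)$, so there is a rational state $A$ in the interior of $C_L$ at which the numbers $W_I(A)$ are pairwise distinct.

The linear program (\ref{eq:lp}) has a basic optimal solution, so $u_0=W_I(A)$ for some $I$. Write $A=\sum_{j\in I}p_j\rho_j$. Applying $\sigma_\pi$ gives $A=\sum_{j\in I}\sigma_\pi(p_j)\rho_{\pi(j)}$. As $h$ is a polynomial over $\Q(i)$ in the matrix entries, it follows that
\[
\sigma_\pi(W_I(A))=W_{\pi(I)}(A).
\]
Thus all $\binom\delta{r^2}$ numbers $W_J(A)$ are conjugates of $u_0$. The $\sigma_\pi$ permute them faithfully, since $0<r^2<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The upper bound is Corollary~\ref{cor:upper}. For the other claims take $L$, $A$ and $h$ from Lemma~\ref{lem:lp}. For $0<\eps\le1$ define
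\[
G_\eps(\psi)=\frac{\theta\bigl(c-g(\psi)-\eps h(\psi)\bigr)-\theta(c)}{\eps\,|\theta'(c)|},\qquad u(\eps)=(\conv G_\eps)(A).
\]
When $\eps\in\Q$, Lemma~\ref{lem:embed} applies to the form $c\tr X^2-g(X)-\eps h(X)$. It gives a rational state $V_\eps AV_\eps^\dag$ of rank $r$ with
\begin{equation}\label{eq:value}
(\conv F_a)(V_\eps AV_\eps^\dag)=\theta(c)+\eps\,|\theta'(c)|\,u(\eps).
\end{equation}

We claim that $u(\eps)\to u_0$ as $\eps\downarrow0$. By the mean value theorem,
\[
G_\eps=\frac{\theta'(\xi)}{\theta'(c)}\Bigl(\frac g\eps+h\Bigr)\qquad\text{for some }\xi\in[c-g-\eps h,\,c],
\]
and the first factor is bounded below by a positive constant. So $G_\eps\ge0$, and $G_\eps\to h$ on $Y$. The latter gives $\limsup u(\eps)\le u_0$. Furthermore, if $\psi_\eps\to\psi$, then $G_\eps(\psi_\eps)\to\infty$ when $\psi\notin Y$, and $\liminf G_\eps(\psi_\eps)\ge h(\psi)$ when $\psi\in Y$.

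Now take optimal decompositions of $A$ with $r^2$ terms, allowing zero weights, along a sequence on which $u(\eps)$ tends to its lower limit. Pass to a subsequence on which the weights and states converge. Each state with positive limiting weight must tend to a point of $Y\cap L$, and the remaining terms make a nonnegative contribution. The limit is feasible in (\ref{eq:lp}), so $\liminf u(\eps)\ge u_0$. This proves the claim.

By the Tarski--Seidenberg theorem, $u$ is a semialgebraic function defined over $\Q$. So there are $\eps_0>0$ and an irreducible $P\in\Q[\eps,t]$ with $P(\eps,u(\eps))=0$ for $0<\eps<\eps_0$. This polynomial involves $t$, so it is not divisible by $\eps$. Hence $P(0,t)$ is a nonzero polynomial, and it has $u_0$ as a root. It follows that $\deg_tP\ge\binom\delta{r^2}$.

Let $\Gamma$ be the Galois group of $P$ over $\Q(\eps)$, and choose a place of the splitting field above $\eps=0$. By Gauss's lemma $P$ splits into linear factors over its valuation ring, so $P(0,t)$ splits over its residue field. The decomposition group of the place is a subgroup of $\Gamma$ which maps onto the Galois group of the residue field over $\Q$. By Lemma~\ref{lem:lp}, the alternating group $A_\delta$ is therefore a subquotient of $\Gamma$.

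By Hilbert's theorem there is a rational $\eps\in(0,\eps_0)$ at which $P(\eps,t)$ is irreducible, with the same degree in $t$ and with Galois group $\Gamma$. The number (\ref{eq:value}) generates the same field as $u(\eps)$, so its degree is at least
\[
\binom{2^{r-1}}{r^2}\ge\Bigl(\frac{2^{r-1}}{r^2}\Bigr)^{r^2}=2^{(1-o(1))r^3}.
\]

Suppose this number could be obtained by the listed operations. It would then lie in a Galois extension of $\Q$ whose group has a subnormal series in which every factor is abelian or a subgroup of $S_{\delta-1}$. That group maps onto $\Gamma$, so the simple group $A_\delta$ would be a subquotient of one of the factors. This is impossible, because $A_\delta$ is nonabelian and has order greater than $(\delta-1)!$.
\end{proof}

\begin{remark}
By Remark~\ref{rem:small}, for the tangle the local dimensions can be taken to be $O(r^2)$ and $O(r^3)$. So there is no general formula for the tangle, with algebraic constants, built from radicals and eigenvalues of matrices of polynomial size, however deeply these are nested. This conclusion needs no assumption from complexity theory.
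\end{remark}

\subsection{Separable States}

We now fix the system to be $\HH=\C^{d_1}\otimes\dots\otimes\C^{d_k}$, with $k\ge2$ and all $d_j\ge2$. Let $Y$ be the Segre variety of product vectors, so that $K(Y)$ is the cone of separable operators. Here
\[
s=\sum_j(d_j-1),\qquad r=D-s,\qquad\delta=\frac{s!}{\prod_j(d_j-1)!}.
\]
Let $\Lambda$ be the largest length of a separable state. The known general bounds are $D^2/(2s+1)\le\Lambda\le D^2$ \cite{CD13,CD16}. For any nonnegative measure which vanishes exactly on product vectors, the optimal decompositions of a separable state are its decompositions into product states. So some state needs $\Lambda$ terms for every such measure.

The product states in a generic subspace of dimension $r$ span a polytope $\Pi$. Chen and \DJ okovi\'c asked for its dimension \cite[Open problem~1]{CD15}.

\begin{theorem}\label{thm:sep}
For every system,
\[
\dim\Pi=\min(\delta,r^2)-1,\qquad\Lambda\ge\min(\delta,r^2),\qquad\Lambda\ge\frac{(r+1)^2}3>\frac{D^2}{12}.
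\]
In particular $((d-1)^2+1)^2\le\Lambda\le d^4$ for a $d\times d$ system with $d\ge8$, and $(2^k-k)^2\le\Lambda\le4^k$ for $k\ge9$ qubits.
\end{theorem}

\begin{proof}
The first two statements are Proposition~\ref{prop:face}. For the third, a generic subspace $L$ of dimension $r+1$ meets $Y$ in an irreducible curve which spans $L$, by Bertini's theorem. By polarisation, $C_L$ has dimension $(r+1)^2$. The curve has real dimension two, so the elements of $C_L$ of length at most $m$ form a semialgebraic set of dimension at most $3m$. Hence $3\Lambda\ge(r+1)^2$. Also $s\le D/2$. For two parties this is the inequality $(d_1-2)(d_2-2)\ge0$, and merging two parties only increases $s$.

For a $d\times d$ system, $\delta=\binom{2d-2}{d-1}$ and $r=(d-1)^2+1$. At $d=8$ we have $\delta=3432$ and $r^2+r=2550$. Each further step in $d$ multiplies $\delta$ by more than $3$ and $r^2+r$ by less than $2$. For $k\ge9$ qubits, $\delta=k!\ge4^k$. So $\delta\ge r^2+r$ in both cases.
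\end{proof}

\begin{remark}
It follows that $\Pi$ is a simplex exactly when $\delta\le r^2$. This corrects the passing statement in \cite[Example~1]{CD15} that it is not a simplex when $\delta\ge D$. For two qutrits the theorem gives $\Lambda\ge12$, where the examples of \cite{HK14} have length $10$.
\end{remark}

Let $\beta$ be the least degree of a nonzero polynomial which vanishes on the boundary of the separable cone. In any description of this cone by finitely many polynomial inequalities, the product of the nonzero polynomials involved vanishes on the boundary. Their degrees must therefore add up to at least $\beta$.

\begin{theorem}\label{thm:sepdeg}
For $d\times d$ systems,
\[
(4-o(1))\,d^5\le\log_2\beta\le(4\log_25+o(1))\,d^5 .
\]
For $k$ qubits, $\ln\beta=(2+o(1))\,4^k\,k\ln k$.
\end{theorem}

\begin{proof}
Parametrise the product vectors by setting one coordinate of each factor equal to $1$. Then Proposition~\ref{prop:upper} applies with $n=D^2$, $b=D$, $v=2s$ and $e=2k$. For $d\ge8$ or $k\ge9$, Proposition~\ref{prop:boundary} applies as well. With $m=r^2-1=(1-o(1))D^2$ we obtain
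\[
\Bigl(\frac\delta m\Bigr)^{2m}\le\beta\le D^2\bigl[D(2k+1)^{2s+2}\bigr]^{D^2}.
\]
For $d\times d$ systems, $k=2$, $s=2d-2$ and $\log_2(\delta/m)=2d-O(\log d)$. For qubits, $s=k$ and $\ln(\delta/m)=k\ln k-O(k)$.
\end{proof}

The lower bound carries over to an implicit equation for a roof on a fixed system.

\begin{corollary}\label{cor:implicit}
Let $f\ge0$ be a continuous function on the pure states of a $d\times d$ system which vanishes exactly on product states. Let $P$ be a nonzero polynomial on $\{\tr\rho=1\}\times\R$ such that $P(\rho,(\conv f)(\rho))=0$ for all states $\rho$. Then $\deg P\ge2^{(4-o(1))d^5}$.
\end{corollary}

\begin{proof}
Extend $\conv f$ homogeneously to a function $R$ on positive semidefinite matrices, and let $K=\{(X,t)\mid X\ge0,\ t\ge R(X)\}$. This is a closed convex cone with nonempty interior, and its slice $t=0$ is the separable cone. Homogenise $P$ using the trace. Since $R$ is continuous on positive definite matrices, $\det(X)P(X,t)$ vanishes on $\partial K$. So $d^2+\deg P$ is at least the right-hand side of (\ref{eq:lower}).
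\end{proof}

\section{Conclusions}

We have determined the size of the implicit representation of a convex roof by multiply tangent hyperplanes. At rank $r\ge7$ it needs exactly $r^2$ points of tangency in the worst case, and the value it produces has worst-case degree $2^{\Theta(r^3)}$. The computational difficulty reported in \cite{Osb04} thus has a counterpart in the roof itself, which no other choice of equations can remove.

Several questions remain. Theorems~\ref{thm:length} and~\ref{thm:degree} do not cover ranks below $7$, and we have not found the constant in the exponent of $\Delta_a(r)$. These theorems also leave the local dimensions free. On a fixed $d\times d$ system, Corollary~\ref{cor:implicit} and the proof of Corollary~\ref{cor:upper} place the degree of the implicit equation for $\conv F_a$ between $2^{\Omega(d^5)}$ and $2^{O(d^6)}$. It would be interesting to know the correct exponent.

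\end{document}
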